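\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\coker}{coker}

\title{Shifted Poisson structures on singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

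\begin{document}
\maketitle

\begin{abstract}
A singular foliation with a finite resolution by vector bundles determines an $L_\infty$ algebroid that models its space of leaves. We classify the $n$-shifted symplectic structures on this algebroid for all $n\geq1$. They are the nondegenerate closed $2$-forms on the base with coefficients in the local cohomology of a subspace of codimension $n$. We also classify the $n$-shifted Poisson structures when $n$ is at least the length of the resolution.

As an application, the vector fields tangent to a reduced complex analytic germ have a shifted symplectic leaf space exactly when the germ is a transversal union of generic determinantal varieties of codimension two.
\end{abstract}

A singular foliation on a manifold $M$ is a finitely generated module $\cF$ of vector fields that is closed under the Lie bracket. Its space of leaves is rarely a manifold. However, Laurent-Gengoux, Lavau and Strobl \cite{LLS} showed that a resolution of $\cF$ by vector bundles carries an $L_\infty$ algebroid structure, unique up to homotopy, which can be used in its place.

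The shifted symplectic and Poisson structures of derived geometry \cite{PTVV,CPTVV,Pridham} therefore make sense on singular leaf spaces. Campos \cite{Campos} described $1$-shifted Poisson structures on an $L_\infty$ algebroid through the big bracket and studied their invariance under homotopy equivalence. It remains to find out what these structures are. Each one is by definition a sequence of tensors on a dg manifold whose differential is itself only obtained by obstruction theory.

Two classifications are the closest precedents. Safronov \cite{Safronov} determined the positively shifted Poisson structures on the classifying stack of a group. Pym and Safronov \cite{PS} described shifted symplectic algebroids of shift at most two in terms of Dirac structures and twisted Courant algebroids, and they constructed a $2$-shifted example from any smooth cycle of codimension two.

We show that for a singular foliation the shift is always a codimension, and that the whole structure is encoded in one $2$-form on $M$. Let $T$ be the module of vector fields and let $N=T/\cF$. For a subspace $Z$ of codimension $n$ we write $\cH=H^n_Z(\cO)$ for its local cohomology. If $Z$ is a hypersurface, $\cH$ consists of polar parts along $Z$, and if $Z$ is a point it consists of the distributions supported there. Vector fields act on $\cH$, so forms with coefficients in $\cH$ have a de Rham differential.\\

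\textbf{Theorem \ref{thm:symp}}
Let $n\geq 1$. If $\cF$ has an $n$-shifted symplectic structure, then $N$ is Cohen--Macaulay of codimension $n$. For such an $N$, with support $Z$, there is a bijection
$$
\left\{\begin{array}{c}n\text{-shifted symplectic}\\ \text{structures on }\cF\end{array}\right\}\Big/\text{eq.}
\ \stackrel{1:1}{\longleftrightarrow}\
\left\{\begin{array}{c}\text{closed }\omega\in\Omega^2\otimes\cH\text{ inducing}\\ N\cong\Hom(N,\cH)\end{array}\right\}.
$$

For $n=1$, an example is the polar part of the inverse of a generically symplectic Poisson structure. There are examples for all higher shifts: \emph{every} closed $2$-form on $\mathbb R^n$ whose coefficients are distributions supported at the origin makes its kernel an $n$-shifted symplectic foliation.

An ordinary Poisson structure is determined by its symplectic foliation. Our second result is a shifted version of this fact.\\

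\textbf{Theorem \ref{thm:pois}}
Suppose that $\cF$ has a resolution of length $n\geq1$. Up to gauge equivalence, the $n$-shifted Poisson structures on $\cF$ correspond bijectively to the pairs $(\cS,\omega)$, where $\cS\supset\cF$ is a singular foliation and $\omega$ is a closed $2$-form along $\cS$ with coefficients in local cohomology, nondegenerate in the sense of Definition \ref{def:residual}. All Poisson structures of higher shift are gauge trivial.\\

We do not classify Poisson structures whose shift is smaller than the minimal length of a resolution.

In Section \ref{sec:app} we draw consequences for symplectic algebroids and Lie bialgebroids. We then treat the foliation $\cF_Z$ of logarithmic vector fields along a subvariety, where the existence of a symplectic structure forces a normal form.\\

\textbf{Theorem \ref{thm:log}}
Let $Z$ be a proper reduced analytic germ in $\CC^m$. Then $\cF_Z$ has an $n$-shifted symplectic structure if and only if $n=2$ and $Z$ is a transversal union of generic determinantal germs of codimension two.\\

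This has a consequence in which no shifted structure appears. A germ of codimension two that is smooth in codimension one, is rigid, and has a Cohen--Macaulay normal module must be such a union (Corollary \ref{cor:rigid}).\\

\noindent\textbf{Notation and conventions}
The ground field $k$ is $\mathbb R$ or $\CC$. The ring $\cO$ of functions on $M$ is one of the following: the smooth functions on a connected manifold, the regular functions on a smooth irreducible affine variety, or the convergent power series at the origin of $k^m$. We refer to the last two as the Noetherian cases. A bundle is a finitely generated projective $\cO$-module, and $\Omega^p=\Lambda^pT^*$. Tensor products and duals of modules are taken over $\cO$. For an ideal $I$ and a module $G$, we write $G_I$ for the submodule of elements killed by a power of $I$. A vector field and its class in $N$ are denoted by the same letter. Standard commutative algebra can be found in \cite{BH}.\\

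\noindent\textbf{Remark about degree shifts}
Differentials raise the degree, and $V[j]^i=V^{i+j}$. The integer $n$ is always at least $1$. We grade polyvector fields so that the big bracket has degree zero. Maurer--Cartan elements then have degree one, and the signs in Section \ref{sec:jacobi} do not depend on $n$.

\section{Singular foliations and their shifted cotangent bundles}

In this section we fix the objects to be classified and explain how their cohomology in lowest degree is computed on the base.\\

\noindent\textbf{Universal algebroids}

\begin{Definition}
A \emph{singular foliation} is a finitely generated submodule $\cF\subset T$ such that $[\cF,\cF]\subset\cF$. A \emph{resolution of length $\ell$} is an exact sequence
$$0\to E_{1-\ell}\to\dots\to E_0\xrightarrow{\ \rho\ }T\to N\to0,\qquad N=T/\cF,$$
in which the $E_i$ are bundles, possibly zero.
\end{Definition}

We always assume that $\cF$ has a resolution of finite length. In the Noetherian cases this is automatic.

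Let $E$ be a non-positively graded bundle of finite total rank and let $\cC=S(E^*[-1])$. We write $\cC^+$ for the ideal of elements of positive degree, and $\overline W=W/\cC^+W$ for the \emph{reduction} of a $\cC$-module $W$. Let $\mathfrak X$ be the module of vector fields on $\cC$. A connection on $E$ identifies it with $\cC\otimes(E[1]\oplus T)$.

An $L_\infty$ algebroid structure is an element $Q\in\mathfrak X$ of degree one with $Q^2=0$. The differential $[Q,-]$ makes $\overline{\mathfrak X}$ into the \emph{tangent complex}
$$\TT=(\dots\to E_{-1}\to E_0\to T),$$
with $T$ in degree zero. Every resolution of a singular foliation is the tangent complex of some $Q$. Any two algebroids obtained in this way from $\cF$ are related by a quasi-isomorphism over the identity of $M$ \cite[Theorems 2.7 and 2.8]{LLS}; see \cite{LL} for general rings. They are called the \emph{universal algebroids} of $\cF$, and we fix one of them.

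For $e\in E_0$, let $\iota_e\in\mathfrak X$ be the contraction with $e$ and put $\tilde e=[Q,\iota_e]$. This vector field has degree zero, commutes with $Q$, and restricts to $\rho(e)$ on $\cO$.\\

\noindent\textbf{Shifted Poisson and symplectic structures}

The functions on the $(n+1)$-shifted cotangent bundle of the dg manifold $(\cC,Q)$ form, after a shift, a dg Lie algebra
$$\g=\bigoplus_{p\geq0}\g_p,\qquad \g_p=S^p_{\cC}\big(\mathfrak X[-n-1]\big)[n+1],\qquad [\g_p,\g_q]\subset\g_{p+q-1}.$$
Its bracket is the big bracket, that is, the biderivation extending the commutator of $\g_1=\mathfrak X$ and the action of $\mathfrak X$ on $\g_0=\cC[n+1]$. Its differential is $D=[Q,-]$.

Dually, let $\Omega^p_E$ be the module of $p$-forms on $\cC$, graded by the internal degree, with differential $D=L_Q$. Its reduction is $\Lambda^p\TT^*$, and its part of degree zero is $\Omega^p$. We denote by $\Omega_E^{\geq2}$ the total complex of the $\Omega^p_E$ with $p\geq2$, for $D$ and the de Rham differential $d$.

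\begin{Definition}
An \emph{$n$-shifted Poisson structure} is a Maurer--Cartan element of $\prod_{p\geq2}\g_p$.

An \emph{$n$-shifted symplectic structure} is a cocycle of total degree $n+2$ in $\Omega_E^{\geq2}$ whose $2$-form component reduces to a quasi-isomorphism $\TT\to\TT^*[n]$. Two such structures are \emph{equivalent} if they are cohomologous.
\end{Definition}

These are the notions used in \cite{Campos}, for $n=1$, and in \cite{PS}. By a structure on $\cF$ we mean one on its universal algebroid.\\

\noindent\textbf{Local cohomology}

Let $I=(f_1,\dots,f_s)$ be an ideal with chosen generators. Its \v Cech complex
$$K=\bigotimes_{i=1}^s\big(\cO\to\cO[f_i^{-1}]\big)$$
lives in degrees $0,\dots,s$, and it has a projection $\epsilon\colon K\to K^0=\cO$. We say that $I$ has \emph{codimension at least $n$} if $H^i(K)=0$ for $i<n$, and we then put
$$\cH=H^n(K).$$
In the Noetherian cases this is the usual notion of codimension, and $\cH$ is the usual local cohomology, which depends only on the radical of $I$.

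Differential operators extend to localizations. Hence vector fields act on $\cH$, and $D$ and $d$ extend to $\Omega_E^p\otimes K$. For the same reason $\g\otimes K$ is a dg module over $\g$, and $\epsilon\colon\g\otimes K\to\g$ is a map of modules.\\

\noindent\textbf{Reduction to the base}

Let $W$ be one of the complexes $\g_p$, $\Omega^p_E$, $\g_p\otimes K$ or $\Omega_E^p\otimes K$. We keep the letter $D$ for its total differential. The Lie derivative along $\tilde e$ preserves $\cC^+W$, so it acts on $H(\overline W)$. We call a class \emph{invariant} if it is killed by $\tilde e$ for all $e\in E_0$.

\begin{Lemma}\label{lem:lowest}
If $H^i(\overline W)=0$ for $i<a$, then $H^i(W)=0$ for $i<a$, and reduction identifies $H^a(W)$ with the invariant classes in $H^a(\overline W)$.
\end{Lemma}

\begin{proof}
The subcomplexes $W_{(j)}=\cC^{\geq j}W$ form a filtration that is finite in each degree. Its graded pieces are the complexes $\cC^j\otimes\overline W$, with the differential of $\overline W$. Since $\cC^j$ is a bundle placed in degree $j$, we get $H^i(W_{(j)})=0$ for $i<a+j$. This proves the vanishing. It also shows that $H^a(W)$ is the kernel of the composite
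$$H^a(\overline W)\to H^{a+1}(W_{(1)})\hookrightarrow H^{a+1}(W_{(1)}/W_{(2)})=E_0^*\otimes H^a(\overline W).$$

Take $w\in W^a$ with $Dw\in W_{(1)}$. The operator $L_{\iota_e}$ induces the contraction with $e$ from $W_{(1)}/W_{(2)}$ to $\overline W$, and
$$L_{\iota_e}Dw=L_{\tilde e}w-DL_{\iota_e}w.$$
So the composite above, contracted with $e$, is the action of $\tilde e$.
\end{proof}

\section{Proof of the main results}

Suppose first that $\cF$ has a resolution of length $n$, and take a universal algebroid on it. Put $N^\dagger=\Ext^n(N,\cO)$. We fix an ideal $I$ of codimension at least $n$, a power of which kills $N^\dagger$. The Fitting ideal of $N^\dagger$ is always a possible choice, by Lemma \ref{lem:fitting}.

An element $\xi\in N^\dagger$ is a homotopy class of maps $\TT\to\cO[n]$. Tensoring it with $K$ and using Lemma \ref{lem:cech}(a), we obtain a linear map
$$\langle\xi,-\rangle\colon N_I=H^0(\TT\otimes K)\to\cH.$$

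\begin{Definition}\label{def:residual}
A \emph{residual symplectic foliation} over $\cF$ is a module $\cF\subset\cS\subset T$ with $\cS/\cF\subset N_I$, together with a linear map $\omega\colon\Lambda^2(\cS/\cF)\to\cH$, such that:
\begin{enumerate}
\item[(S1)] The map $v\mapsto\omega(-,v)$ is injective on $\cS/\cF$, and its image is the set of restrictions to $\cS/\cF$ of the maps $\langle\xi,-\rangle$, $\xi\in N^\dagger$.
\item[(S2)] The module $\cS$ is closed under the bracket, and for all $u,v,w\in\cS$,
$$d\omega(u,v,w):=\sum_{\mathrm{cyc}}\big(u\cdot\omega(v,w)-\omega([v,w],u)\big)=0.$$
\end{enumerate}
\end{Definition}

If one sets $n=0$, $\cF=0$ and $I=0$, then $N^\dagger=\Omega^1$ and $\cH=\cO$, and this is the description of an ordinary Poisson structure by its symplectic foliation.

\begin{Theorem}\label{thm:pois}
If $\cF$ has a resolution of length $n$, then the gauge classes of $n$-shifted Poisson structures on $\cF$ are in bijection with the residual symplectic foliations over $\cF$. If $\cF$ has a shorter resolution, there is only the trivial class.
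\end{Theorem}

The second sentence is the case $N^\dagger=0$ of the first.

For the symplectic classification there is no assumption on the length. We say that $N$ is \emph{Cohen--Macaulay of codimension $n$} if $\Ext^i(N,\cO)=0$ for $i\neq n$ and $N$ is killed by a power of an ideal $I$ of codimension at least $n$. In the Noetherian cases this has its usual meaning, with $N=0$ allowed, and $I$ can be taken to be the ideal of the support.

\begin{Theorem}\label{thm:symp}
If $\cF$ has an $n$-shifted symplectic structure, then $N$ is Cohen--Macaulay of codimension $n$.

Conversely, suppose that $N$ is Cohen--Macaulay of codimension $n$, with $I$ as above. Then the equivalence classes of $n$-shifted symplectic structures on $\cF$ are in bijection with the closed forms $\omega\in\Omega^2\otimes\cH$ for which $v\mapsto i_v\omega$ induces an isomorphism
$$\omega^\flat\colon N\to\Hom(N,\cH)\subset\Omega^1\otimes\cH.$$
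\end{Theorem}

We call $\omega$ the \emph{residue} of the structure. It determines the foliation, since $\cF=\ker\omega$.

\subsection{The linear problem}

In this subsection and the next we keep the assumptions of Theorem \ref{thm:pois}. As in the computation for classifying stacks \cite{Safronov}, the first step is a count of degrees. Here the count uses the exactness of $\TT$ as well as its length.

The generators of $\cC$ of highest degree lie in $E^*_{1-n}\subset\cC^n$, and $N^\dagger$ is the quotient of $\cC^n$ by the decomposable elements and by $\cO\cdot Q(\cC^{n-1})$. In particular $\tilde e$ acts on $N^\dagger$, and we write this action as $\xi\mapsto e\xi$. We use the same letter for an element of $\cC^n$ and its class.

An element $\xi\in\cC^n$ has degree $-1$ in $\g$. The operator $[-,\xi]$ is $\cC$-linear. On reductions it is, up to sign, the contraction with the chain map $\xi\colon\TT\to\cO[n]$. For $x$ in $\g_p$ or $\g_p\otimes K$ we set
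$$x(\xi_1,\dots,\xi_q)=[\dots[x,\xi_1],\dots,\xi_q].$$
This is alternating in the $\xi_i$, because they are odd and commute with each other.

If $x\in\g_p\otimes K$ has degree $p-1$ and its reduction is a cocycle, then $x(\xi_1,\dots,\xi_p)$ reduces to a cocycle in $K^n$. Taking its class defines a map
$$\Phi\colon H^{p-1}(\overline\g_p\otimes K)\to\Hom(\Lambda^pN^\dagger,\cH).$$
It commutes with each $\tilde e$, since $\tilde e$ is a derivation of the bracket.

\begin{Proposition}\label{prop:linear}
For $p\geq1$ the map $\Phi$ is an isomorphism. For $p\geq2$ we have $H^i(\g_p)=0$ if $i<p-1$, and $\epsilon$ and $\Phi$ give isomorphisms
$$H^{p-1}(\g_p)\cong H^{p-1}(\g_p\otimes K)\cong\Hom(\Lambda^pN^\dagger,\cH)^{\mathrm{inv}}.$$
\end{Proposition}

\begin{proof}
The complex $\overline\g_p=S^p(\TT[-n-1])[n+1]$ starts in degree $p-n-1$, with the terms
$$\Lambda^p\TT^{-n}\to\Lambda^{p-1}\TT^{-n}\otimes\TT^{1-n}.$$
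The dual of this map has cokernel $\Lambda^pN^\dagger$. By Lemma \ref{lem:cech}(c), the cohomology of $\overline\g_p\otimes K$ vanishes below degree $p-1$, and in that degree it is $\Hom(\Lambda^pN^\dagger,\cH)$. This identification takes the component in $\Lambda^p\TT^{-n}\otimes K^n$, so it equals $\Phi$ up to a nonzero constant.

Next, $\overline\g_p$ is a direct summand of $\TT^{\otimes p}[-(p-1)(n+1)]$. As $\TT$ resolves $N$, this complex is quasi-isomorphic to
$$\big(\TT^{\otimes(p-1)}\otimes N\big)[-(p-1)(n+1)].$$
The latter starts in degree $p-1$, where its cohomology is $\Hom((N^\dagger)^{\otimes(p-1)},N)$. For $p\geq2$ this module is killed by a power of $I$. Hence $H^i(\overline\g_p)=0$ for $i<p-1$, and Lemma \ref{lem:cech}(a) shows that
$$\epsilon\colon H^{p-1}(\overline\g_p\otimes K)\to H^{p-1}(\overline\g_p)$$
is an isomorphism. We conclude by applying Lemma \ref{lem:lowest} to $\g_p$ and to $\g_p\otimes K$.
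\end{proof}

For $p=1$ the map $\Phi$ is the pairing $\langle-,-\rangle$ up to a global sign. This sign does not affect Definition \ref{def:residual}, and we absorb it into the pairing. We obtain
\begin{equation}\label{eq:duality}
N_I\cong\Hom(N^\dagger,\cH),\qquad
u\cdot\langle\xi,v\rangle=\langle e\xi,v\rangle+\langle\xi,[u,v]\rangle\quad\text{for }u=\rho(e).
\end{equation}

Let $\varpi\in\Hom(\Lambda^2N^\dagger,\cH)$ be arbitrary. By \eqref{eq:duality} there is a unique linear map $\xi\mapsto X_\xi$ from $N^\dagger$ to $N_I$ such that
$$\langle\eta,X_\xi\rangle=\varpi(\xi,\eta).$$
Let $\cS/\cF$ be its image, and define $\omega$ by
\begin{equation}\label{eq:omega}
\omega(X_\xi,X_\eta)=\varpi(\xi,\eta),\qquad\text{that is,}\qquad\omega(v,X_\eta)=\langle\eta,v\rangle\quad\text{for }v\in\cS.
\end{equation}

\begin{Lemma}\label{lem:pairs}
This construction is a bijection from $\Hom(\Lambda^2N^\dagger,\cH)$ to the set of pairs $(\cS,\omega)$ satisfying \textup{(S1)}.
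\end{Lemma}

\begin{proof}
By \eqref{eq:duality}, $X_\xi=0$ if and only if $\varpi(\xi,-)=0$. So $\omega$ is well defined and satisfies (S1).

Conversely, given (S1), the second equation of \eqref{eq:omega} defines a surjection $\eta\mapsto X_\eta$ onto $\cS/\cF$, and the first one defines $\varpi$. Then $\langle\eta,X_\xi\rangle=\varpi(\xi,\eta)$, so the two constructions are inverse to each other.
\end{proof}

\subsection{The Jacobi identity}\label{sec:jacobi}

By Proposition \ref{prop:linear} and Lemma \ref{lem:MC}, the gauge classes of Poisson structures correspond to the invariant $\varpi$ whose class in $H^1(\g_2)$ has square zero in $H^2(\g_3)$. We have to show that these two conditions amount to (S2). We now regard the $X_\xi$ as vector fields, by choosing representatives.

Consider invariance first. Let $e\in E_0$ and $u=\rho(e)$. By \eqref{eq:duality},
\begin{equation}\label{eq:inv}
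(e\varpi)(\xi,\eta):=u\cdot\varpi(\xi,\eta)-\varpi(e\xi,\eta)-\varpi(\xi,e\eta)=\langle\eta,[u,X_\xi]-X_{e\xi}\rangle.
\end{equation}
If $\cS$ is closed under the bracket, two applications of this identity give
\begin{equation}\label{eq:domega1}
\begin{aligned}
d\omega(u,X_\xi,X_\eta)&=u\cdot\varpi(\xi,\eta)-\langle\eta,[u,X_\xi]\rangle+\langle\xi,[u,X_\eta]\rangle\\
&=-(e\varpi)(\xi,\eta).
\end{aligned}
\end{equation}

Now suppose that $\varpi$ is invariant. Choose a cocycle $\hat\pi\in\g_2\otimes K$ of degree one with $\Phi(\hat\pi)=\varpi$, and put $\pi=\epsilon(\hat\pi)$. The cocycle $[\pi,\hat\pi]$ lifts $[\pi,\pi]$. By Proposition \ref{prop:linear}, $[\pi,\pi]$ is therefore exact if and only if the alternating map
$$\Theta=\Phi([\pi,\hat\pi])\in\Hom(\Lambda^3N^\dagger,\cH)$$
vanishes.

For $\xi,\eta\in\cC^n$ we put $h_\xi=[\pi,\xi]\in\mathfrak X$ and $\{\xi,\eta\}=\pi(\xi,\eta)\in\cC^n$. The vector field $h_\xi$ has degree zero and is lifted by $[\hat\pi,\xi]$. Its restriction to $\cO$ thus represents $X_\xi$, and we use this representative.

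\begin{Proposition}\label{prop:jacobi}
For $\xi,\eta,\zeta\in\cC^n$, the class of $[X_\xi,X_\eta]$ lies in $N_I$, and
\begin{align}
\Theta(\xi,\eta,\zeta)&=2\,\big\langle\zeta,X_{\{\xi,\eta\}}-[X_\xi,X_\eta]\big\rangle,\label{eq:theta1}\\
\Theta(\xi,\eta,\zeta)&=2\sum_{\mathrm{cyc}}\big(X_\xi\cdot\varpi(\eta,\zeta)-\langle\xi,[X_\eta,X_\zeta]\rangle\big).\label{eq:theta2}
\end{align}
\end{Proposition}

\begin{proof}
We compute in the semidirect product $\g\ltimes(\g\otimes K)$, and write $\hat h_\xi=[\hat\pi,\xi]$. The Jacobi identity gives $[\pi,\hat\pi](\xi)=[\pi,\hat h_\xi]+[\hat\pi,h_\xi]$, and then
\begin{equation}\label{eq:two}
[\pi,\hat\pi](\xi,\eta)=[\pi,\hat\pi(\xi,\eta)]+\hat h_{\{\xi,\eta\}}-[\hat h_\xi,h_\eta]-[h_\xi,\hat h_\eta].
\end{equation}
The left-hand side reduces to a cocycle of degree zero in $\TT\otimes K$. The map $\epsilon$ sends the right-hand side to $2(h_{\{\xi,\eta\}}-[h_\xi,h_\eta])$. This proves the first assertion and \eqref{eq:theta1}.

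Bracketing \eqref{eq:two} with $\zeta$ and using skew-symmetry, we find
$$[\pi,\hat\pi](\xi,\eta,\zeta)=-\sum_{\mathrm{cyc}}\Big([h_\xi,\hat\pi(\eta,\zeta)]+\hat\pi(\xi,\{\eta,\zeta\})\Big).$$
Since $h_\xi$ has degree zero, it preserves $\cC^+\otimes K$ and acts on the reduction $K$ as $X_\xi$. Hence
$$\Theta(\xi,\eta,\zeta)=-\sum_{\mathrm{cyc}}\big(X_\xi\cdot\varpi(\eta,\zeta)+\varpi(\xi,\{\eta,\zeta\})\big).$$
By \eqref{eq:theta1} and the cyclic invariance of $\Theta$,
$$\varpi(\xi,\{\eta,\zeta\})=-\langle\xi,X_{\{\eta,\zeta\}}\rangle=-\langle\xi,[X_\eta,X_\zeta]\rangle-\tfrac12\Theta(\xi,\eta,\zeta).$$
Substituting, we get $\Theta=-\Sigma+\frac32\Theta$, where $\Sigma$ is the cyclic sum in \eqref{eq:theta2}. So $\Theta=2\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pois}]
The module $\cS$ is generated by $\cF$ and the $X_\xi$. When it is closed under the bracket, $d\omega$ is $\cO$-trilinear, it vanishes if two arguments lie in $\cF$, and \eqref{eq:theta2} reads
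$$\Theta(\xi,\eta,\zeta)=2\,d\omega(X_\xi,X_\eta,X_\zeta).$$

Suppose that $\varpi$ is invariant and that $\Theta=0$. By \eqref{eq:duality}, \eqref{eq:inv} and \eqref{eq:theta1}, we have $[u,X_\xi]\equiv X_{e\xi}$ and $[X_\xi,X_\eta]\equiv X_{\{\xi,\eta\}}$ modulo $\cF$. So $\cS$ is closed under the bracket, and $d\omega=0$ by \eqref{eq:domega1} and \eqref{eq:theta2}.

Conversely, (S2) implies that $\varpi$ is invariant, by \eqref{eq:domega1}, and then that $\Theta=0$, by \eqref{eq:theta2}. The theorem now follows from Lemma \ref{lem:pairs}.
\end{proof}

\subsection{The symplectic case}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
A quasi-isomorphism $\TT\to\TT^*[n]$ shows that $\Ext^i(N,\cO)=0$ for $i\neq n$ and that $N\cong N^\dagger$. If the resolution has length $\ell>n$, the vanishing of $\Ext^\ell(N,\cO)$ means that its leftmost map is split injective, so the resolution can be shortened. Thus there is a resolution of length $n$, and Lemma \ref{lem:fitting} provides the ideal $I$. This proves the first statement.

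Now let $N$ be Cohen--Macaulay of codimension $n$. After inverting a generator of $I$, the complex $\TT$ becomes exact, hence contractible. By Lemma \ref{lem:cech}(b), the map $\Lambda^p\TT^*\otimes K\to\Lambda^p\TT^*$ is a quasi-isomorphism for $p\geq1$. Using the filtration of Lemma \ref{lem:lowest}, and then the filtration by form degree, we see that
$$\epsilon\colon\Omega_E^{\geq2}\otimes K\to\Omega_E^{\geq2}$$
is a quasi-isomorphism. Both filtrations are finite in each degree.

The complex $\Lambda^p\TT^*$ starts in degree zero with $\Omega^p\to\Omega^{p-1}\otimes E_0^*$. By Lemma \ref{lem:cech}(c), the cohomology of $\Lambda^p\TT^*\otimes K$ vanishes below degree $n$, and in degree $n$ it is $\Hom(\Lambda^pN,\cH)$. Lemma \ref{lem:lowest} then shows that $H^q(\Omega^p_E\otimes K)=0$ for $q<n$, and that
$$H^n(\Omega^p_E\otimes K)\cong\{\sigma\in\Omega^p\otimes\cH\ :\ i_u\sigma=0\text{ and }L_u\sigma=0\text{ for all }u\in\cF\}.$$
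This isomorphism is induced by the projection $\Omega_E^p\to\Omega^p$, so it commutes with $d$. The spectral sequence of the filtration by form degree, together with Cartan's formula, gives
\begin{align*}
H^{n+2}(\Omega_E^{\geq2})&\cong\ker\big(d\colon H^n(\Omega_E^2\otimes K)\to H^n(\Omega^3_E\otimes K)\big)\\
&\cong\{\omega\in\Omega^2\otimes\cH\ :\ d\omega=0\text{ and }i_u\omega=0\text{ for all }u\in\cF\}.
\end{align*}

It remains to compare the two notions of nondegeneracy. Represent the class corresponding to $\omega$ by a cocycle in $\Omega_E^{\geq2}\otimes K$. The induced map $\TT\to\TT^*[n]$ factors as
$$\TT\to(\TT^*\otimes K)[n]\xrightarrow{\ \epsilon\ }\TT^*[n],$$
where the second arrow is a quasi-isomorphism. All three complexes have cohomology only in degree zero. In that degree the first arrow induces $\pm\omega^\flat\colon N\to\Hom(N,\cH)$. So the class is nondegenerate exactly when $\omega^\flat$ is an isomorphism.
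\end{proof}

For later use we record that, for such an $N$, Lemma \ref{lem:cech}(b) and (c) also give
\begin{equation}\label{eq:bilinear}
\Ext^n(N,\cO)\cong\Hom(N,\cH),\qquad H^n(\TT^*\otimes\TT^*)\cong\Hom(N\otimes N,\cH).
\end{equation}
As above, a pairing $\TT\otimes\TT\to\cO[n]$ induces a quasi-isomorphism $\TT\to\TT^*[n]$ if and only if the corresponding map $N\to\Hom(N,\cH)$ is an isomorphism.

\subsection{Remarks about the hypothesis on the length}

A finite resolution can always be shortened to length $\dim M$. In the Noetherian cases this is the syzygy theorem. In the smooth case, the Koszul complex of a point $x$ shows that $\Tor_i(N,\mathbb R_x)=0$ for $i>\dim M$. The leftmost map of a longer resolution is therefore injective on every fiber, and so it splits. Thus Theorem \ref{thm:pois} covers all shifts $n\geq\dim M$, and there are no nontrivial Poisson structures of shift greater than $\dim M$.

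If $\cF$ has no resolution of length $n$, the bound on degrees in Proposition \ref{prop:linear} is no longer available. In the algebraic case the theorem still applies on every affine open set that avoids the locus where $N$ has projective dimension greater than $n$. This locus has codimension at least $n+1$.

\section{Applications}\label{sec:app}

\subsection{Symplectic algebroids with a small singular locus}

Assume that we are in a Noetherian case. The \emph{singular locus} of an $L_\infty$ algebroid is the support of the cohomology of its tangent complex. For the $2$-shifted symplectic algebroid of a Courant algebroid \cite{PS}, it is the set where the Courant algebroid fails to be exact. We call two shifted symplectic algebroids equivalent if they are related by a quasi-isomorphism over the identity of $M$ that preserves the class of the symplectic structure.

\begin{Corollary}
Every component of the singular locus of an $n$-shifted symplectic $L_\infty$ algebroid has codimension at most $n$.

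Let $Z$ have pure codimension $n$. The equivalence classes of $n$-shifted symplectic algebroids with singular locus contained in $Z$ are in bijection with the closed forms $\omega\in\Omega^2\otimes H^n_Z(\cO)$ such that $N=T/\ker\omega$ is Cohen--Macaulay of codimension $n$ and $\omega^\flat$ is an isomorphism.
\end{Corollary}

\begin{proof}
Localize at the generic point of a component of codimension $c$. By Lemma \ref{lem:cech}(b) and (c), the cohomology of $\TT^*$ lies in degrees at least $c$. That of $\TT\simeq\TT^*[n]$ is nonzero and lies in $[c-n,0]$, so $c\leq n$.

If the singular locus is contained in $Z$, the same argument without localization shows that $\TT$ is exact in negative degrees. The algebroid is then universal for the foliation $\rho(E_0)$, and Theorem \ref{thm:symp} applies. Conversely, the kernel of a closed form is a singular foliation, since $i_{[u,v]}=[L_u,i_v]$.

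Finally, any two universal algebroids of a foliation are related by a quasi-isomorphism. A morphism over the identity commutes with the projections $\Omega_E^p\to\Omega^p$, so it preserves residues.
\end{proof}

\subsection{Isolated singularities}

Let $M$ be $k^n$ or its germ at the origin, and let $I=\m=(x_1,\dots,x_n)$. Then $\cH$ is spanned by the derivatives of $\delta=[1/x_1\cdots x_n]$, which behaves as the Dirac distribution. For a finite-dimensional module $G$ killed by a power of $\m$, the module $\Hom(G,\cH)$ is the $k$-linear dual of $G$.

\begin{Corollary}
\begin{enumerate}
\item[(1)] Every closed form $\omega\in\Omega^2\otimes\cH$ is the residue of an $n$-shifted symplectic structure on $\ker\omega$, unique up to equivalence. This gives all $n$-shifted symplectic structures on the foliations that contain $\m^jT$ for some $j$.
\item[(2)] Let $\cF$ be any analytic germ of singular foliation on $k^n$. Its $n$-shifted Poisson structures are classified up to gauge equivalence by a foliation $\cS\supset\cF$ with $\dim_k\cS/\cF<\infty$, together with a closed form $\Lambda^2\cS\to\cH$ with kernel $\cF$.
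\end{enumerate}
\end{Corollary}

\begin{proof}
(1) A power of $\m$ kills $\omega$, so $\ker\omega$ contains some $\m^jT$. For any foliation with this property, $N$ is an iterated extension of copies of $k$. By the Koszul complex, it has a finite resolution and is Cohen--Macaulay of codimension $n$. If $\cF=\ker\omega$, then $\omega^\flat$ is an injection between spaces of the same finite dimension. Now apply Theorem \ref{thm:symp}.

(2) The module $N^\dagger$ has finite length, and $N_I$ is its dual by \eqref{eq:duality}. So every linear map from a submodule of $N_I$ to $\cH$ has the form $\langle\xi,-\rangle$. Counting dimensions, we see that (S1) reduces to injectivity.
\end{proof}

\begin{Example}
For $n\geq2$ take $\omega=d\delta\wedge dx_1$. Its kernel is given by the equations
$$v(0)=0,\qquad\partial_jv^1(0)=0\ \ (j\geq2),\qquad\sum_{j\geq2}\partial_jv^j(0)=0.$$
Thus the vector fields that fix the origin and a nonzero $(n-1)$-vector at the origin have an $n$-shifted symplectic leaf space.

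For $n=2$ every $2$-form is closed, and the kernel of $h\,dx_1\wedge dx_2$ is $\operatorname{ann}(h)T$. By Macaulay's description of Gorenstein ideals, a proper foliation of the plane containing some $\m^jT$ is $2$-shifted symplectic if and only if it equals $JT$ with $\cO/J$ Gorenstein.
\end{Example}

\subsection{Lie bialgebroids}

Let $A$ be a Lie algebroid whose anchor is injective on sections. It is a resolution of length one of its foliation. The $1$-shifted Poisson structures on $A$ are its quasi-Lie bialgebroid structures, and gauge equivalence is twisting by $\Lambda^2A$ \cite{Roytenberg}. Theorem \ref{thm:pois} classifies them all. We call a structure \emph{coboundary} if it is a twist of zero. For transitive algebroids, criteria for this property were given in \cite{CL}.

\begin{Corollary}
Suppose that the isotropy Lie algebras of $A$ have dimension at most one, either everywhere or, in a Noetherian case, outside codimension two. Then every quasi-Lie bialgebroid structure on $A$ is coboundary. In particular, this holds for the logarithmic tangent bundle of any free divisor in the sense of Saito \cite{Saito}.
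\end{Corollary}

\begin{proof}
The fibers of $N^\dagger=\coker\rho^*$ are dual to the isotropy algebras. So $\Lambda^2N^\dagger$ is zero in the first case, and is supported in codimension at least two in the second. In both cases $\Hom(\Lambda^2N^\dagger,\cH)=0$, using Lemma \ref{lem:cech}(d) for the second. For a free divisor, the isotropy has dimension one at the smooth points of the divisor and is zero outside it.
\end{proof}

\subsection{Logarithmic foliations}

Let $\cO=\CC\{x_1,\dots,x_m\}$, with maximal ideal $\m$. Let $Z$ be a proper nonempty reduced germ with ideal $I$, and let $Z_i$ be its components, with prime ideals $I_i$. The logarithmic foliation is
$$\cF=\cF_Z=\{v\in T: v(I)\subset I\}.$$
It preserves each $I_i$. The module $N$ is killed by $I$ and has support $Z$.

Let $\Delta_a\subset\Hom(\CC^a,\CC^{a+1})$ be the set of non-injective maps. It is irreducible of codimension two, and $\Delta_1$ is the origin of $\CC^2$. We say that $Z$ is a \emph{transversal union of generic determinantal germs of codimension two} if, in suitable coordinates,
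$$\CC^m=\CC^r\times\prod_i\Hom(\CC^{a_i},\CC^{a_i+1}),\qquad Z=\bigcup_i\mathrm{pr}_i^{-1}(\Delta_{a_i}).$$

\begin{Theorem}\label{thm:log}
The foliation $\cF_Z$ has an $n$-shifted symplectic structure if and only if $n=2$ and $Z$ is such a union. In that case the residues are exactly the combinations $\sum c_i[Z_i]$ of the fundamental classes of the components, with $c_i\in\CC^*$.
\end{Theorem}

For smooth $Z$ of codimension two, compare the construction in \cite{PS}. The idea of the proof is that the symplectic form restricts to a combination of trace forms on the isotropy Lie algebra, which forces this algebra to be reductive.

We will compute at the generic point of a component $Z_i$ of codimension $c$. There $I_i$ is generated by functions $y_1,\dots,y_c$, which we complete by functions $z_l$ so that the $dy_j$ and $dz_l$ form a basis of $1$-forms. The localized foliation is generated by the $y_j\partial_{y_{j'}}$ and the $\partial_{z_l}$. The elements of the localized local cohomology that are killed by $I$ are the multiples of $\delta=[1/y_1\cdots y_c]$. By Lemma \ref{lem:cech}(d), identities between $\cH$-valued forms can be checked at these generic points.

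\begin{Example}\label{ex:det}
Let $Z=\Delta_a$. By the Hilbert--Burch theorem, $I$ is resolved by the tautological complex $F=(\partial\colon\cO^a\to\cO^{a+1})$. The supertrace splits $\End(F)=\cO\oplus\End_0(F)$, and it gives a perfect pairing on $\End_0(F)$.

The complex $\End_0(F)[1]$ lives in degrees $-2,-1,0$ and is exact outside $Z$. By Lemma \ref{lem:cech}(b) and (c), it resolves $\Ext^1(I,I)$, which is therefore Cohen--Macaulay. The map $v\mapsto v(\partial)$ identifies $T$ with its term of degree zero. The coboundaries correspond to the submodule of $\cF$ generated by the action of $\mathfrak{gl}_a\oplus\mathfrak{gl}_{a+1}$. So $\Ext^1(I,I)$ surjects onto $N$. Both modules have length two at the generic point, and the first has no embedded primes, so they are equal. Hence $\End_0(F)[1]$ is a self-dual resolution of $N$.
\end{Example}

The next lemma is a version of the classical expression of a fundamental class as a trace of Atiyah classes \cite{AL}.

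\begin{Lemma}\label{lem:trace}
Suppose that $N$ is Cohen--Macaulay of codimension two, and let $\TT$ be a resolution of length two. Let $(F_i,\partial)$ be the minimal free resolution of $I_i$, on which vector fields act through chosen bases.
\begin{enumerate}
\item[(1)] There is a chain map $\alpha_i\colon\TT\to\End(F_i)[1]$ with $\alpha_i(v)=v(\partial)$ for $v\in T$. For $e\in E_0$, the operator $\rho(e)+\alpha_i(e)$ commutes with $\partial$ and lifts the action of $\rho(e)$ on $I_i$.
\item[(2)] Under \eqref{eq:bilinear}, the pullback $\beta_i$ of the supertrace pairing by $\alpha_i$ corresponds to a universal nonzero multiple of a closed $2$-form $[Z_i]$. This form equals $\delta\,dy_1\wedge dy_2$ at the generic point of $Z_i$, and zero at the other generic points of $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $e$ be a basis element of $E_0$. The usual lifting argument extends the action of $\rho(e)$ on $I_i$ to a chain map $\rho(e)+\alpha_i(e)$ of $F_i$, with $\alpha_i(e)$ linear over $\cO$. Then $[\partial,\alpha_i(e)]=\alpha_i(\rho(e))$, and we extend $\alpha_i$ linearly to $E_0$. If $e$ is the image of a basis element of $E_{-1}$, then $\alpha_i(e)$ lifts the zero map. We define $\alpha_i$ on that basis element to be a null-homotopy.

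(2) The complex $\End(F_i)$ has no negative cohomology, its $H^0$ is $\cO$, and $\Ext^1(N,\cO)=0$. So the homotopy class of $\alpha_i$ is determined by the induced map $N\to\Ext^1(I_i,I_i)$. This is the Kodaira--Spencer map, which does not depend on the resolution. The same holds after localization, so at a generic point we may compute the class of $\beta_i$ with any resolutions of $N$ and $I_i$.

At the generic point of another component, $I_i$ is free and the class is zero. At the generic point of $Z_i$, we use the Koszul complex of $y_1,y_2$, which is pulled back from the case $a=1$ of Example \ref{ex:det}. There the pairing is perfect and $GL_2$-invariant. Its class is thus a nonzero invariant element of $(\CC^2)^*\otimes(\CC^2)^*\otimes\CC\delta$, that is, a nonzero multiple of $\delta\,dy_1\wedge dy_2$. Skew-symmetry and closedness hold at the generic points, hence everywhere.
\end{proof}

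\begin{proof}[Proof of Theorem \ref{thm:log}]
Suppose that $Z$ is a transversal union as in the statement. As in Example \ref{ex:det}, the module $\bigoplus_i\Ext^1(I_i,I_i)$ is Cohen--Macaulay, surjects onto $N$, and agrees with it generically. So $\bigoplus_i\End_0(F_i)[1]$ resolves $N$. On this complex $\sum c_i\beta_i$ is perfect whenever all $c_i\neq0$. By Theorem \ref{thm:symp}, $\sum c_i[Z_i]$ is the residue of a $2$-shifted symplectic structure.

Conversely, let $\omega$ be the residue of an $n$-shifted symplectic structure. Then $N$ is Cohen--Macaulay and $Z$ has pure codimension $n$.

\emph{Step 1: the residue.}
The form $\omega$ is killed by $I$ and by contraction with $\cF$. At the generic point of $Z_i$ it is therefore
$$\omega=\delta\sum_{j<j'}c_{jj'}\,dy_j\wedge dy_{j'},$$
where the $c_{jj'}$ are meromorphic functions on $Z_i$, not all zero. Since $y_t\partial_{y_t}\delta=-\delta$, invariance under $y_t\partial_{y_t}$ gives $c_{jj'}=0$ unless $t\in\{j,j'\}$. This holds for every $t$, so $n=2$. Invariance under the $\partial_{z_l}$ shows that $c_{12}$ is constant. Hence $\omega=\sum c_i[Z_i]$ with $c_i\in\CC^*$.

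If an element of $\cF$ is nonzero at the origin, straightening it gives $Z=\CC\times Z'$. Then $N$ is pulled back from the corresponding module for $Z'$, and $\omega$ is the pullback of $\sum c_i[Z_i']$. By faithful flatness, that module is Cohen--Macaulay and that form is nondegenerate. So we may assume that $\cF\subset\m T$.

\emph{Step 2: the isotropy is reductive.}
Choose $\TT$ minimal. The pairing $\sum c_i\beta_i$ gives a quasi-isomorphism $\TT\to\TT^*[2]$ of minimal complexes, which is thus an isomorphism. Let $b\colon E_0\to E_0^*$ be its middle component. It carries the image of $E_{-1}$ onto the image of $\rho^*$, so
\begin{equation}\label{eq:courant}
\rho\, b^{-1}\rho^*=0.
\end{equation}

Two lifts of a vector field to $F_i$ differ by a null-homotopic map, which vanishes modulo $\m$. So the isotropy Lie algebra $\cF/\m\cF=E_0/\m E_0$ acts on $F_i/\m F_i=\Tor_\bullet(I_i,\CC)$. At the origin, $b$ gives the nondegenerate invariant form
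\begin{equation}\label{eq:form}
b_0(x,y)=\pm\sum_ic_i\str_{F_i/\m F_i}(xy).
\end{equation}

We now pass to formal completions, keeping the notation. The automorphisms of $\cO$ that preserve $I$ form a pro-affine algebraic group with Lie algebra $\cF$. Such a group is the semidirect product of a reductive subgroup and its pro-unipotent radical \cite{HMo}; see \cite{HMu} for the use of this decomposition for singularities. The reductive subgroup acts linearly in coordinates spanning an invariant complement of $\m^2$ in $\m$. We obtain
$$\cF=\mathfrak l\oplus\mathfrak n,$$
where $\mathfrak l$ is a reductive algebra of linear vector fields acting semisimply on $V=\CC^m$, and $\mathfrak n$ is an ideal whose elements have nilpotent linear part.

We claim that every $u\in\mathfrak n$ acts nilpotently on $\Tor_\bullet(I_i,\CC)$. It is nilpotent on each $\cO/\m^j$, hence on each $I_i/\m^jI_i$ by the Artin--Rees lemma. It is also nilpotent on $\Tor_\bullet(\CC,\CC)=\Lambda V^*$. Using a composition series stable under $u$, we see that it is nilpotent on $\Tor_\bullet(I_i/\m^jI_i,\CC)$. For large $j$, the space $\Tor_\bullet(I_i,\CC)$ injects into this one. Indeed, by Artin--Rees again, a Koszul cycle with coefficients in $\m^jI_i$ lies in $\m$ times the cycles with coefficients in $I_i$, so it is a boundary. This proves the claim.

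By Engel's theorem, the ideal $\mathfrak n$ kills every composition factor of these representations. Its image in $\cF/\m\cF$ therefore lies in the kernel of \eqref{eq:form}, which is zero. Since $\mathfrak l\cap\m\cF=0$, we get $\mathfrak l\cong\cF/\m\cF$, and $\mathfrak l$ generates $\cF$ by Nakayama's lemma. Taking the support of $N$, we find that $Z$ is formally isomorphic to the cone
$$C=\{v\in V:\mathfrak l\cdot v\neq V\}.$$
By Artin approximation \cite{Artin}, the two germs are analytically isomorphic. In particular $C$ has pure codimension two. Every proper invariant subvariety of $V$ lies in $C$, so $V$ has no invariant hypersurface.

\emph{Step 3: the representation.}
Let $\kappa\in S^2\mathfrak l$ be the tensor inverse to $b_0$, acting on $V\otimes V$. The quadratic part of \eqref{eq:courant} says that $\kappa(v\otimes v)=0$ for all $v$, so $\kappa$ kills $S^2V$. We can write $\kappa$ as the sum of a central term and of nonzero multiples $\kappa_s$ of the Casimir tensors of the simple factors $\mathfrak l_s$ of $\mathfrak l$.

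Decompose $V=\bigoplus V_j$ into irreducible representations. There is no invariant hyperplane, so $\dim V_j\geq2$. For $j\neq j'$, the operator $\kappa$ preserves $V_j\otimes V_{j'}$ and kills its symmetrization, so it vanishes on $V_j\otimes V_{j'}$. If a simple factor $\mathfrak l_s$ acted nontrivially on both $V_j$ and $V_{j'}$, it would be a direct factor of both images of $\mathfrak l$. Projecting onto it would give $\kappa_s=0$. Hence each simple factor acts on exactly one $V_j$.

Write $V_j=U_1\otimes\dots\otimes U_t$, where the $U_s$ are nontrivial irreducible representations of distinct simple factors. The center acts by scalars, so $\kappa_1+\dots+\kappa_t$ is a scalar on $S^2V_j$. The space $S^2V_j$ is the sum of the tensor products in which an even number of factors are $\Lambda^2U_s$ and the others are $S^2U_s$. A sum of operators acting on different tensor factors is a scalar only if each of them is. So each $\kappa_s$ is a scalar on $S^2U_s$.

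If $t=1$, this forces $S^2U_1$ to be irreducible, because the Casimir eigenvalue on the Cartan square differs from those on the other components. By a theorem of Kostant (see \cite{Lichtenstein}), a nonzero vector lies in the orbit of a highest weight vector if and only if its square lies in the Cartan square. So the simple group acts transitively on $V_j\setminus\{0\}$.

If $t\geq2$, then $\kappa_s$ is a scalar on $\Lambda^2U_s$ as well. Thus $\kappa_s=p_s+q_s\tau$ on $U_s\otimes U_s$, where $\tau$ is the flip. This is a nonzero $GL(U_s)$-invariant element of $\mathfrak{sl}(U_s)\otimes\mathfrak{sl}(U_s)$, so $\mathfrak l_s=\mathfrak{sl}(U_s)$ and $q_s\neq0$. Comparing the summands of $S^2V_j$ gives $q_s+q_{s'}=0$ for all $s\neq s'$, whence $t=2$.

In both cases $V_j$ is a space of $a'\times a$ matrices with $a\leq a'$, where $a=1$ if $t=1$. The matrices of rank less than $a$ form an invariant subvariety $C_j$. It is not a hypersurface, so $a<a'$, and the semisimple group acting on $V_j$ is transitive on $V_j\setminus C_j$. These groups act independently on the summands, so $C=\bigcup_j\mathrm{pr}_j^{-1}(C_j)$. Finally, $C_j$ has codimension $a'-a+1$, which must be two. Hence $C_j=\Delta_a$.
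\end{proof}

\begin{Corollary}\label{cor:rigid}
Let $Z\subset(\CC^m,0)$ be reduced, of pure codimension two, and smooth in codimension one. If its module of logarithmic vector fields has projective dimension at most one, then $Z$ is a transversal union of generic determinantal germs. In particular, this holds if $T^1_Z=0$ and the normal module $\Hom(I,\cO/I)$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
The module $N$ has projective dimension at most two and support $Z$, so it is Cohen--Macaulay of codimension two. Let $\omega=\sum[Z_i]$, as in Lemma \ref{lem:trace}. The map
$$\omega^\flat\colon N\to\Hom(N,\cH)\cong\Ext^2(N,\cO)$$
is an isomorphism wherever $Z$ is smooth, and it is injective because $N$ has no embedded primes. Both modules have projective dimension two, so the cokernel has projective dimension at most three. It is supported in codimension at least four, hence it is zero. Theorems \ref{thm:symp} and \ref{thm:log} now apply.

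For the last statement, $N$ is the image of the map $T\to\Hom(I,\cO/I)$, whose cokernel is $T^1_Z$.
\end{proof}

\appendix

\section{Recollections about local cohomology and Maurer--Cartan elements}

The facts below are standard. We include proofs because rings of smooth functions are not Noetherian. Let $K$ be the \v Cech complex of $I=(f_1,\dots,f_s)$. Each $K[f_i^{-1}]$ is acyclic, so every element of $H(K)$ is killed by a power of $I$.

\begin{Lemma}\label{lem:cech}
Let $R$ be a bounded complex of $\cO$-modules.
\begin{enumerate}
\item[(a)] If $H^i(R)=0$ for $i<a$, then $H^i(R\otimes K)=0$ for $i<a$, and $\epsilon$ identifies $H^a(R\otimes K)$ with $H^a(R)_I$.
\item[(b)] If each $R[f_i^{-1}]$ is acyclic, then $\epsilon\colon R\otimes K\to R$ is a quasi-isomorphism.
\item[(c)] Suppose that $H^i(K)=0$ for $i<c$, and that $R$ is a complex of bundles in non-negative degrees. Let $G=\coker((R^1)^*\to(R^0)^*)$. Then $H^i(R\otimes K)=0$ for $i<c$, and the projection $R\to R^0$ induces an isomorphism
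$$H^c(R\otimes K)\cong\Hom(G,H^c(K))\subset R^0\otimes H^c(K).$$
\item[(d)] In the Noetherian cases, if $I$ has codimension at least $n$, then all associated primes of $\cH$ have height $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $K$ is flat, there is a spectral sequence $H^p(H^q(R)\otimes K)\Rightarrow H^{p+q}(R\otimes K)$. Together with the identity $H^0(G\otimes K)=G_I$ for modules, it gives (a). For (b), the kernel of $\epsilon$ has a finite filtration whose quotients are sums of acyclic localizations of $R$.

For (c), we use the other spectral sequence, with $E_1^{p,q}=R^p\otimes H^q(K)$. In total degree at most $c$, the only term that survives is the kernel of $R^0\otimes H^c(K)\to R^1\otimes H^c(K)$, which is $\Hom(G,H^c(K))$.

For (d), an associated prime $\mathfrak q$ contains $I$. Applying (b) and (c) to the dual of a resolution of $\cO/\mathfrak q$, we get $\Hom(\cO/\mathfrak q,\cH)\cong\Ext^n(\cO/\mathfrak q,\cO)$. This vanishes if $\mathfrak q$ has height greater than $n$.
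\end{proof}

The next lemma is a special case of the Buchsbaum--Eisenbud exactness criterion, in the form given by Northcott \cite{Northcott} for arbitrary rings.

\begin{Lemma}\label{lem:fitting}
If $N$ has a resolution $\TT$ of length $n$, then the Fitting ideal $I$ of $N^\dagger=\Ext^n(N,\cO)$ kills $N^\dagger$ and has codimension at least $n$.
\end{Lemma}

\begin{proof}
Present $N^\dagger$ by a matrix with $b$ rows, one for each generator. The ideal $I$ is generated by its $b\times b$ minors, and it kills $N^\dagger$ by Cramer's rule. If $K$ is acyclic there is nothing more to prove. Otherwise, let $c$ be minimal with $H^c(K)\neq0$, and choose a nonzero $h\in H^c(K)$ killed by $I$.

Take a minor of largest size $t\geq0$ that does not kill $h$, so that $t<b$. Add one more row to it. The signed $t\times t$ minors of the resulting $(t+1)\times t$ matrix, multiplied by $h$ and completed by zeros, form a nonzero element of $H^c(K)^b$. This element satisfies the relations of $N^\dagger$, because all minors of size $t+1$ kill $h$. Hence, by Lemma \ref{lem:cech}(c),
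$$H^{c-n}(\TT\otimes K)\cong\Hom(N^\dagger,H^c(K))\neq0.$$
By Lemma \ref{lem:cech}(a), the complex $\TT\otimes K$ has no negative cohomology, so $c\geq n$.
\end{proof}

Finally, let $\mathfrak h=\prod_{p\geq2}\mathfrak h_p$ be a dg Lie algebra with $D\mathfrak h_p\subset\mathfrak h_p$ and $[\mathfrak h_p,\mathfrak h_q]\subset\mathfrak h_{p+q-1}$. Its Maurer--Cartan elements are the $\pi\in\mathfrak h^1$ satisfying $D\pi+\frac12[\pi,\pi]=0$. Gauge equivalence is given by the action of $\exp(\mathfrak h^0)$.

\begin{Lemma}\label{lem:MC}
If $H^i(\mathfrak h_p)=0$ for $i<p-1$, then $\pi\mapsto[\pi_2]$ is a bijection from the gauge classes of Maurer--Cartan elements to the set of $x\in H^1(\mathfrak h_2)$ with $[x,x]=0$ in $H^2(\mathfrak h_3)$.
\end{Lemma}

\begin{proof}
In weight $p$, the Maurer--Cartan equation reads
$$D\pi_p=-\frac12\sum_{a+b=p+1}[\pi_a,\pi_b].$$
The right-hand side is a cocycle once the equations of lower weight hold. Its class is $-\frac12[x,x]$ for $p=3$, and it lies in $H^2(\mathfrak h_p)=0$ for $p\geq4$. Gauge transformations change $\pi_2$ by a coboundary, so the map is well defined and surjective.

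Suppose that two solutions have the same image and agree in weights less than $p$. Their difference in weight $p$ is a cocycle. It is exact, by assumption if $p=2$ and because $H^1(\mathfrak h_p)=0$ if $p\geq3$. A gauge transformation by an element of $\mathfrak h_p^0$ then makes the two solutions agree in weight $p$ as well. The product of these transformations converges, which proves injectivity.
\end{proof}

\end{document}
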